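\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{An elementary proof of the Keel--Tao type theorem for orthonormal Strichartz estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short real-variable proof of Hoshiya's theorem that a dispersive estimate implies the orthonormal Strichartz estimates. One argument covers all the exponents, and the group structure is not needed. We slice the dual potential into its level sets and split the $TT^*$ integral in two. Schur's test bounds one part and Bessel's inequality the other. The Hardy--Littlewood--Sobolev inequality is applied once, at the end. We use no analytic family, no interpolation theorem, no theory of Schatten classes and no ordinary Strichartz estimate.
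\end{abstract}

\section{Introduction}
For a self-adjoint operator $H$, the dispersion of solutions to the Schr\"odinger equation $i\partial_t u=Hu$, $u(0)=u_0$, is measured by the Strichartz estimates
\[
\|e^{-itH}u_0\|_{L^q_tL^r_x}\lesssim\|u_0\|_2 .
\]
For $H=-\Delta$ they are due to \cite{St}, \cite{GV}, \cite{Y} and \cite{KT}. Keel and Tao \cite{KT} derived them for any family of operators obeying an energy estimate and a dispersive estimate. Frank, Lewin, Lieb and Seiringer \cite{FLLS} and Frank and Sabin \cite{FS} found a stronger inequality for orthonormal systems $\{f_j\}$:
\[
\Big\|\sum_j\nu_j|e^{it\Delta}f_j|^2\Big\|_{L^{q/2}_tL^{r/2}_x}\lesssim\|\nu\|_{l^\beta}.
\]
The case $\beta=1$ is the ordinary estimate, and orthogonality allows $\beta>1$. Abstract versions were obtained by Nguyen \cite{N}, Hoshiya \cite{H} and Feng, Mondal, Song and Wu \cite{FMSW}. Our aim is a simple proof of the following result, which is Theorem 1.1 of \cite{H} for $I=\R$ and Corollary 1.3 there for other intervals.

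\begin{thm}[Hoshiya]\label{thm:H}
Let $X$ be a $\sigma$-finite measure space, $H$ a self-adjoint operator on $L^2(X)$, $\phi$ a bounded Borel function and $I\subset\R$ an interval. Suppose that, for some $\sigma>0$,
\[
\|e^{-i(t-s)H}|\phi|^2(H)\|_{1\to\infty}\lesssim|t-s|^{-\sigma},\qquad t,s\in I,\ t\ne s.
\]
For $\sigma>\frac12$ put $r_*=\frac{2(2\sigma+1)}{2\sigma-1}$. Let $(q,r)$ be $\sigma$-admissible, let $\beta>0$, and assume one of the following.
\begin{enumerate}
\item $\sigma\ge1$, and either $r\in[2,r_*)$, $\beta=\frac{2r}{r+2}$, or $r\in[r_*,\frac{2\sigma}{\sigma-1})$, $\beta<\frac q2$.
\item $\frac12<\sigma<1$, and either $r\in[2,r_*)$, $\beta=\frac{2r}{r+2}$, or $r\in[r_*,\infty)$, $\beta<\frac{r(2\sigma-1)}{r(2\sigma-1)-2}$.
\item $\sigma\le\frac12$, $r\in[2,\infty)$ and $\beta=\frac{2r}{r+2}$.
\end{enumerate}
Then every orthonormal system $\{f_j\}$ in $L^2(X)$ and every complex sequence $\nu$ satisfy
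\[
\Big\|\sum_j\nu_j|e^{-itH}\phi(H)f_j|^2\Big\|_{L^{q/2}(I;L^{r/2}_x)}\lesssim\|\nu\|_{l^\beta}.
\]
\end{thm}

The three cases are contained in a single statement, and this is what we prove.

\begin{thm}\label{thm:main}
Let $X$ and $I$ be as above, $\mathcal H$ a Hilbert space and $\sigma>0$. Let $U(t):\mathcal H\to L^2(X)$, $t\in I$, be operators such that $U(t)$ and $U(t)^*$ are strongly measurable in $t$ and
\begin{equation}\label{hyp}
\|U(t)\|\lesssim1,\qquad\|U(t)U(s)^*\|_{1\to\infty}\lesssim|t-s|^{-\sigma}\quad(t\ne s).
\end{equation}
Let $(q,r)$ be $\sigma$-admissible with $q>2$ and $r<\infty$, and let
\begin{equation}\label{range}
0<\beta\le\frac{2r}{r+2},\qquad\beta<\frac q2 .
\end{equation}
Then every orthonormal system $\{f_j\}$ in $\mathcal H$ and every complex sequence $\nu$ satisfy
\begin{equation}\label{ons}
\Big\|\sum_j\nu_j|U(t)f_j|^2\Big\|_{L^{q/2}(I;L^{r/2}_x)}\lesssim\|\nu\|_{l^\beta}.
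\end{equation}
\end{thm}

\begin{remark}
Our contribution is the proof rather than the added generality. The range $\beta<\frac q2$ for $\frac12<\sigma<1$ appears in \cite{FMSW} for unitary groups. Hadama and Toyoshima \cite{HT} treat general families $U(t)$ with $\sigma>\frac12$. They also obtain estimates at the critical exponent $\beta=\frac q2$, which lie outside Theorem \ref{thm:H} and are not claimed here. The resolvent estimates in \cite{H} are independent of Theorem \ref{thm:H}, and we do not discuss them.
\end{remark}

We compare the proof with earlier ones. Following \cite{FS}, the papers \cite{N}, \cite{H} and \cite{FMSW} convert \eqref{ons} into a Schatten bound and apply Stein interpolation to an analytic family of operators. In \cite{H} the operator norm bound for this family comes from the spectral theorem and a limiting argument. The outcome is part of the range, and the rest follows by further interpolation with the ordinary Strichartz estimates.

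The shortest earlier route we know is that of Feng, Lee and Lee \cite{FLL}, who study concrete flows over fractal sets of times. They choose the analytic family so that both boundary estimates follow from fractional integration. They still use the duality principle and analytic interpolation between the operator and Hilbert--Schmidt norms, and single-function estimates enter through further interpolation.

The closest work in method is \cite{HT}. There a weak Schatten bound at $r=r_*$ is proved by splitting a weighted $TT^*$ operator into near and far parts according to the dyadic levels of the potential. The near part requires a decomposition of the spectrum, the choice of a good spectral scale and an absorption argument. The other exponents are then reached by interpolation.

We also split into near and far parts, but we work directly at the given $(q,r,\beta)$. Two choices keep the argument short. First, the height of a level set of the potential becomes an extra integration variable, so that the near part is controlled by a scalar kernel. Second, the boundary between the two parts is built from the fractional integral of the time weight, in such a way that the integral in Schur's test can be evaluated exactly. Integrating over the splitting parameter then gives the strong estimate.

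Several ingredients are classical. The splitting into a bounded and a Hilbert--Schmidt part according to a product of two heights is Cwikel's \cite{C}; see \cite{HKRV} for a continuous version. The integration over the parameter is the device behind the Marcinkiewicz theorem, in a form used by Rumin \cite{Rum} and Frank \cite{F}. The bound in Proposition \ref{prop} has the shape of the Hausdorff--Young inequality for kernels of Russo and Fournier \cite{Rus}, \cite{FR}. We use none of the results of these papers.

Section \ref{sec:abstract} contains the proofs of both theorems, and Section \ref{sec:ex} records an example.

\subsubsection*{Notations}
\begin{itemize}
\item A pair $(q,r)\in[2,\infty]^2$ is $\sigma$-admissible if $\frac2q=\sigma(1-\frac2r)$ and $(\sigma,q,r)\ne(1,2,\infty)$. We read $\frac{2\sigma}{\sigma-1}$ as $\infty$ when $\sigma=1$.
\item The conjugate of an exponent $p$ is $p'$, and $b_+=\max\{b,0\}$. A set $E\subset X$ has measure $|E|$ and indicator function $1_E$.
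\item $\|S\|$ is the operator norm between Hilbert spaces. $\|S\|_{1\to\infty}$ is the least $M$ such that $\|Sf\|_\infty\le M\|f\|_1$ on $L^1\cap L^2$. Inner products are linear in the first entry.
\end{itemize}

\section{From the dispersive estimate to orthonormal systems}
\subsection{The abstract estimate}\label{sec:abstract}
We quote two standard facts.
\begin{itemize}
\item (Dunford--Pettis \cite{DP}.) If $\|S\|_{1\to\infty}\le M$, then $S$ is given on $L^1(X)\cap L^2(X)$ by an integral kernel bounded by $M$.
\item (Hardy--Littlewood--Sobolev \cite[Theorem 4.3]{LL}.) If $0<\lambda<1$, $1<p,k<\infty$ and $\frac1p+\lambda=1+\frac1k$, then $\||\cdot|^{-\lambda}*v\|_{L^k(\R)}\lesssim\|v\|_{L^p(\R)}$.
\end{itemize}
The passage from $T$ to $T^*$, usually made by the duality principle of \cite{FS}, needs only the following observation.

\begin{lemma}\label{lem}
Let $T$ be a bounded operator between Hilbert spaces, let $f_1,\dots,f_N$ be orthonormal, and let $\nu_1\ge\dots\ge\nu_N\ge0$. There are mutually orthogonal vectors $g_1,\dots,g_N$, each of norm $0$ or $1$, such that $\sum_j\nu_j\|Tf_j\|^2\le\sum_j\nu_j\|T^*g_j\|^2$.
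\end{lemma}

\begin{proof}
Apply the Gram--Schmidt process to $Tf_1,\dots,Tf_N$, putting $g_j=0$ if $Tf_j$ is in the span of its predecessors. Then $Tf_j$ is in the span of $g_1,\dots,g_j$, and Bessel's inequality gives
\[
\sum_j\nu_j\|Tf_j\|^2=\sum_{k\le j}\nu_j|\langle Tf_j,g_k\rangle|^2
\le\sum_k\nu_k\sum_j|\langle f_j,T^*g_k\rangle|^2\le\sum_k\nu_k\|T^*g_k\|^2.\qedhere
\]
\end{proof}

Let $(q,r,\beta)$ be as in Theorem \ref{thm:main}, with $r>2$ and $\beta>1$. Put
\[
a=\Big(\frac r2\Big)',\qquad m=\beta',\qquad\alpha=\frac2q,\qquad\lambda=\alpha\beta,\qquad\theta=\frac{2a-2}{m-2}.
\]
Here $a>1$, and the two upper bounds in \eqref{range} say that $m\ge2a$ and $\lambda<1$. Thus
\begin{equation}\label{exp}
m>2,\qquad0<\theta\le1,\qquad\sigma=a\alpha,\qquad\alpha m=\lambda(m-1).
\end{equation}
In the main case $\beta=\frac{2r}{r+2}$ we simply have $\theta=1$.

\begin{proposition}\label{prop}
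Assume \eqref{hyp} with both constants equal to $1$. Let $v(t)\ge0$ and $V(t,x)\ge0$ be bounded measurable functions such that $v$ has bounded support and $\|V(t)\|_a\le1$ for all $t\in I$. Put
\[
G(t)=\int_I|t-s|^{-\lambda}v(s)\,ds .
\]
Then, for orthonormal $f_1,\dots,f_N$ and $\nu_1\ge\dots\ge\nu_N\ge0$,
\begin{equation}\label{weighted}
\sum_j\nu_j\int_I\int_Xv(t)V(t,x)|U(t)f_j|^2\,dx\,dt\lesssim\|\nu\|_{l^\beta}\Big(\int_IvG^{m-1}dt\Big)^{1/m},
\end{equation}
with a constant depending only on $a$ and $m$.
\end{proposition}

\begin{proof}
We may assume $\int v>0$, so that $0<G<\infty$ everywhere.

(Step 1: level sets.) Give $\Omega=I\times(0,\infty)$ the measure $d\omega=v(t)\,dt\,d\xi$. We write its points as $\omega=(t,\xi)$ and $\omega'=(s,\eta)$, and ignore the null set $t=s$. The sets $E_\omega=\{x: V(t,x)>\xi\}$ satisfy
\begin{equation}\label{levels}
\xi^a|E_\omega|\le1,\qquad a\int_0^\infty\xi^{a-1}|E_\omega|\,d\xi\le1.
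\end{equation}
Let $T_\omega=1_{E_\omega}U(t)$, and define $T:\mathcal H\to L^2(\Omega\times X)$ by $(Tf)(\omega)=T_\omega f$. Since $V=\int_0^\infty1_{E_\omega}d\xi$, the left side of \eqref{weighted} is $\sum_j\nu_j\|Tf_j\|^2$. Take $g_j$ from Lemma \ref{lem} and put $b_j=\|T^*g_j\|^2$. By H\"older's inequality it suffices to prove
\begin{equation}\label{goal}
\sum_jb_j^m\lesssim\int_IvG^{m-1}dt.
\end{equation}
We have $T^*g=\int T_\omega^*g(\omega)\,d\omega$, and hence
\[
b_j=\iint h_j\,d\omega\,d\omega',\qquad h_j(\omega,\omega')=\langle T_\omega T_{\omega'}^*g_j(\omega'),g_j(\omega)\rangle_{L^2(X)}.
\]
These integrals converge absolutely, because $T_\omega$ vanishes outside a set of finite measure.

By the dispersive estimate, $T_\omega T_{\omega'}^*$ has an integral kernel whose $L^2(X\times X)$ norm is at most
\[
D(\omega,\omega')=|t-s|^{-\sigma}|E_\omega|^{1/2}|E_{\omega'}|^{1/2}.
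\]
Put $\delta=|t-s|^\alpha\sqrt{\xi\eta}$. Then $D\le\delta^{-a}$ by \eqref{levels}. As $\|T_\omega\|\le1$, it follows that
\begin{equation}\label{op}
\|T_\omega T_{\omega'}^*\|\le\min\{1,\delta^{-a}\}\le\delta^{\theta-1}.
\end{equation}
For $\mu>0$ we split $\Omega\times\Omega$ into the near part $\{\Phi\le\mu\}$ and the far part $\{\Phi>\mu\}$, where
\[
\Phi(\omega,\omega')=\frac2\theta\,\delta^\theta\,|t-s|^{\lambda-\alpha}\sqrt{G(t)G(s)}.
\]

(Step 2: the near part.) We use Schur's test with the weight $w(\omega)=\sqrt{G(t)/\xi}$. As a function of $\eta$, $\Phi$ increases from $0$ to $\infty$, and $\partial_\eta\Phi=\theta\Phi/(2\eta)$. This can be written as
\[
\delta^{\theta-1}\frac{w(\omega')}{w(\omega)}=\frac{|t-s|^{-\lambda}}{G(t)}\,\partial_\eta\Phi .
\]
Integrating first in $\eta$, we find for every $\omega$ that
\[
\int_{\Phi\le\mu}\delta^{\theta-1}\frac{w(\omega')}{w(\omega)}\,d\omega'=\frac{\mu}{G(t)}\int_I|t-s|^{-\lambda}v(s)\,ds=\mu.
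\]
By \eqref{op} and the symmetry of $\delta$ and $\Phi$,
\begin{equation}\label{near}
\iint_{\Phi\le\mu}|h_j|\le\iint_{\Phi\le\mu}\frac{\delta^{\theta-1}}2\Big(\frac{w(\omega')}{w(\omega)}\|g_j(\omega)\|_2^2+\frac{w(\omega)}{w(\omega')}\|g_j(\omega')\|_2^2\Big)\le\mu .
\end{equation}

(Step 3: the far part.) This step is Bessel's inequality for the functions $\overline{g_j}\otimes g_j$. Put
\[
c_j=(b_j-\mu)_+,\qquad\Gamma_{\omega,\omega'}(x,y)=\sum_jc_j\,\overline{g_j(\omega,x)}\,g_j(\omega',y).
\]
The kernel bound of Step 1 gives $|\sum_jc_jh_j|\le D\,\|\Gamma_{\omega,\omega'}\|_2$. The orthogonality of the $g_j$ gives $\iint\|\Gamma_{\omega,\omega'}\|_2^2\le\sum_jc_j^2$. Hence, by \eqref{near} and the Cauchy--Schwarz inequality,
\[
\sum_jc_j^2=\sum_jc_j(b_j-\mu)\le\re\iint_{\Phi>\mu}\sum_jc_jh_j\le\Big(\iint_{\Phi>\mu}D^2\Big)^{1/2}\Big(\sum_jc_j^2\Big)^{1/2}.
\]
Therefore
\begin{equation}\label{far}
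\sum_j(b_j-\mu)_+^2\le\iint_{\Phi>\mu}D^2\,d\omega\,d\omega'.
\end{equation}

(Step 4: integration in $\mu$.) Multiplying \eqref{far} by $(m-2)\mu^{m-3}$ and integrating over $\mu>0$, we get
\[
\frac2{m(m-1)}\sum_jb_j^m\le\iint\Phi^{m-2}D^2\,d\omega\,d\omega'.
\]
Since $\theta(m-2)=2a-2$, the power of $|t-s|$ in the integrand is, by \eqref{exp},
\[
\alpha(2a-2)+(\lambda-\alpha)(m-2)-2\sigma=\lambda(m-2)-\alpha m=-\lambda.
\]
Thus
\[
\Phi^{m-2}D^2=\Big(\frac2\theta\Big)^{m-2}\frac{(G(t)G(s))^{(m-2)/2}}{|t-s|^{\lambda}}\cdot\xi^{a-1}|E_\omega|\cdot\eta^{a-1}|E_{\omega'}|.
\]
We integrate in $\xi$ and $\eta$ by \eqref{levels} and conclude that
\[
\sum_jb_j^m\lesssim\int_I\int_I\frac{G(t)^{m-2}+G(s)^{m-2}}{2|t-s|^\lambda}\,v(t)v(s)\,dt\,ds=\int_IvG^{m-1}dt .
\]
This is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $r=2$, then $q=\infty$ and $\beta\le1$, and \eqref{ons} follows from the triangle inequality. Let $r>2$. Both upper bounds in \eqref{range} exceed $1$, and $\|\nu\|_{l^\beta}$ decreases in $\beta$, so we may assume $\beta>1$. After multiplying $U$ by a constant, \eqref{hyp} holds with both constants equal to $1$. By taking absolute values, monotone convergence and relabelling, it suffices to treat $\rho=\sum_{j=1}^N\nu_j|U(t)f_j|^2$ with $\nu_1\ge\dots\ge\nu_N\ge0$.

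Put $p=(\frac q2)'$. The converse of H\"older's inequality, in $x$ and in $t$, gives
\[
\|\rho\|_{L^{q/2}(I;L^{r/2}_x)}=\sup\int_I\int_XvV\rho\,dx\,dt,
\]
where $v,V\ge0$, $\|v\|_p\le1$ and $\|V(t)\|_a\le1$ for all $t$. By monotone convergence we may restrict to $v$ and $V$ as in Proposition \ref{prop}. Let $k=(m-1)q/2$. By \eqref{exp}, $\frac1p+\lambda=1-\alpha+\lambda=1+\frac1k$. The H\"older and Hardy--Littlewood--Sobolev inequalities now give
\begin{equation}\label{hls}
\int_IvG^{m-1}dt\le\|v\|_p\|G\|_k^{m-1}\lesssim\|v\|_p^m\le1,
\end{equation}
so \eqref{weighted} implies \eqref{ons}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H}]
The family $U(t)=e^{-itH}\phi(H)$ and its adjoint are strongly continuous and uniformly bounded, and $U(t)U(s)^*=e^{-i(t-s)H}|\phi|^2(H)$. In all three cases $q>2$ and $r<\infty$, so it remains to check \eqref{range}.

By admissibility, $\frac{2r}{r+2}<\frac q2$ is equivalent to $(2\sigma-1)r<2(2\sigma+1)$. This settles every case with $\beta=\frac{2r}{r+2}$. It also shows that for $r\ge r_*$ we only need $\beta<\frac q2$. In case 1 this is assumed. In case 2 it follows from
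\[
\frac1\beta-\frac2q>1-\frac2{r(2\sigma-1)}-\sigma\Big(1-\frac2r\Big)=(1-\sigma)\Big(1-\frac{r_*}r\Big)\ge0.\qedhere
\]
\end{proof}

\subsection{Application to the repulsive Hamiltonian}\label{sec:ex}
The applications in \cite{H} are unchanged. We recall one of them.

\begin{example}
Let $H_0=-\Delta-x^2$ on $L^2(\R^d)$. Mehler's formula gives
\[
\|e^{-itH_0}\|_{1\to\infty}\lesssim|\sinh2t|^{-d/2}\lesssim|t|^{-\sigma}
\]
for every $\sigma\ge\frac d2$; see \cite[Section 3.2]{H}. Hence $U(t)=e^{-itH_0}$ satisfies \eqref{ons} on $I=\R$ for each such $\sigma$ and all the corresponding exponents in Theorem \ref{thm:main}.
\end{example}

\end{document}
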